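\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SB}{\mathcal{S}}
\newcommand{\Cz}{\mathfrak{C}_z}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\SL}{SL_2(\mathbb{Z})}

\begin{document}
\title[A generalized non-holomorphic Eisenstein series]{A generalized non-holomorphic Eisenstein series and a sharp converse to the higher level theta transformation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixit, Kesarwani and Moll generalized the Ramanujan--Guinand formula to a transformation $F(z,w,\alpha)=F(z,iw,1/\alpha)$, and asked whether it is equivalent to the functional equation of some generalized Eisenstein series. We give such a series and extend their formula to every element of $\SL$, to two theta parameters and to complex $\alpha$. We then prove the equivalence in a sharp form, with no growth hypothesis on the coefficients. The formula at one $\alpha$ and all small $w$ determines the divisor function, up to Maass cusp forms, if and only if $\max(\alpha,1/\alpha)\ge 2/\sqrt3$. The same threshold governs the formula at one $w$ and an interval of $\alpha$. Below the threshold we find the exact rate of growth at which new solutions appear. It depends on whether $(1+z)/2$ is a zero of the Dedekind zeta function of $\mathbb{Q}(\sqrt{-3})$.
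\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Many identities between series of Bessel functions express the modularity of some function on the upper half-plane $\HH$. The standard example is the formula of Ramanujan \cite[p.~253]{lnb} and Guinand \cite{guinand}, which comes from the non-holomorphic Eisenstein series \cite{cohen}. Our subject is the generalization of this formula in \cite{dkm}.

Throughout, $z\in\C$, $\nu=z/2$, $s=(1+z)/2$, $e(x)=e^{2\pi ix}$, and
\begin{gather*}
\sigma^*(n):=n^{z/2}\sum_{d\mid n}d^{-z},\qquad \Lambda(u):=\pi^{-u/2}\Gamma(\tfrac u2)\zeta(u),\\
\Phi(a;X):={}_1F_1(a;\tfrac12;X)=\sum_{m\ge0}\frac{(a)_m(4X)^m}{(2m)!}.
\end{gather*}
The generalized modified Bessel function of Dixit, Kesarwani and Moll is
\begin{equation}\label{kzw}
K_{\nu,w}(\xi):=\frac1{2\pi i}\int_{(c)}\Gamma(\tfrac{u-\nu}2)\Gamma(\tfrac{u+\nu}2)\Phi(\tfrac{u-\nu}2;-\tfrac{w^2}4)\Phi(\tfrac{u+\nu}2;-\tfrac{w^2}4)2^{u-2}\xi^{-u}\,du,
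\end{equation}
where $c>|\Re\nu|$. At $w=0$ it is $K_\nu(\xi)$. For a sequence $A=(A(n))_{n\ge1}$ and $p,q\in\C$, put
\begin{align*}
\SB_A(y,w)&:=4e^{w^2/4}\sqrt y\sum_{n=1}^\infty A(n)K_{\nu,w}(2\pi ny),\\
C(y;p,q)&:=\Lambda(1+z)y^s\Phi\big(s;\tfrac{(p+q)^2}4\big)+e^{pq}\Lambda(1-z)y^{1-s}\Phi\big(1-s;\tfrac{(p-q)^2}4\big).
\end{align*}
The singularity of $C$ at $z=0$ is removable. At $z=\pm1$ we replace $C$ by the constant term of its Laurent expansion in $z$. The main result of \cite{dkm}, Theorems 1.4 and 1.5 there, states that for $A=\sigma^*$, $w\in\C$ and $\alpha,\beta>0$ with $\alpha\beta=1$,
\begin{equation}\label{dkm}
C(\alpha;iw,0)+\SB_A(\alpha,iw)=C(\beta;w,0)+\SB_A(\beta,w).
\end{equation}
The Ramanujan--Guinand formula is the case $w=0$. Remark 1 of \cite{dkm} asks whether \eqref{dkm} is equivalent to the functional equation of some generalization of the non-holomorphic Eisenstein series on $\SL$.

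Kumar \cite{kumar} gave a second proof of \eqref{dkm}, by extending a theorem of Watson. For $w=0$ there are character analogues \cite{bds} and a number field analogue \cite{bm}. We know of no earlier answer to the question. We answer it by extending \eqref{dkm} to the whole modular group, and then finding all sequences $A$ for which \eqref{dkm} holds.

For $\tau=x+iy\in\HH$ and $\Re s>1$, define
\begin{equation}\label{eis}
E(\tau,s;p,q):=\frac{\Gamma(s)}{2\pi^s}\sum_{\substack{\omega=m\tau+n\\ (m,n)\in\mathbb Z^2\setminus\{0\}}}\frac{y^s}{|\omega|^{2s}}\,\Phi\left(s;\frac{(p\bar\omega+q\omega)^2}{4|\omega|^2}\right).
\end{equation}
Its Fourier coefficients involve the function
\begin{equation}\label{kpq}
\K_\nu(2\xi;p,q):=\int_{-\infty}^\infty e^{-2\xi\cosh2r}\cos\big(2\sqrt\xi\,(p\cosh r-q\sinh r)\big)e^{2\nu r}\,dr\qquad(\Re\xi>0).
\end{equation}
The substitution $t=\sqrt\xi e^r$ in the integral representation \cite[Theorem 1.7]{dkm} shows that
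\begin{equation}\label{kk}
K_{\nu,w}(\xi)=\tfrac12\{\K_\nu(\xi;w,0)+\K_\nu(\xi;0,w)\}.
\end{equation}
It is useful to let $\tau$ and $\bar\tau$ vary independently. On the domain $\DD:=\{(\tau,\tau'):\Im\tau>0>\Im\tau'\}$ write $x=(\tau+\tau')/2$ and $y=(\tau-\tau')/(2i)$, so that $\Re y>|\Im x|$. Set
\begin{multline}\label{EA}
E_A(\tau,\tau';p,q):=C(y;p,q)\\
+2e^{(p+q)^2/4}\sqrt y\sum_{n=1}^\infty A(n)\{\K_\nu(2\pi ny;p,q)e(nx)+\K_\nu(2\pi ny;q,p)e(-nx)\}.
\end{multline}

\begin{theorem}\label{thmeis}
Let $p,q\in\C$. For $\Re s>1$ we have $E(\tau,s;p,q)=E_{\sigma^*}(\tau,\bar\tau;p,q)$. This continues $E(\tau,s;p,q)$ to all $s\in\C$ apart from simple poles at $0$ and $1$, and
\[
E(\tau,s;p,q)=e^{pq}E(\tau,1-s;p,-q).
\]
\end{theorem}

By \eqref{kk}, the right side of \eqref{dkm} with $A=\sigma^*$ is therefore $E(i\beta,s;w,0)$. For a sequence $B$ let
\[
f_B(\tau):=4\sqrt y\sum_{n=1}^\infty B(n)K_\nu(2\pi ny)\cos(2\pi nx).
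\]
Let $\Cz$ be the space of all $B$ such that $f_B$ is a Maass cusp form for $\SL$ or zero. It is finite-dimensional, and it is $\{0\}$ unless $z$ lies in a discrete set of non-zero purely imaginary numbers.

\begin{theorem}\label{thmmod}
Let $z,p,q\in\C$, and let $A=\sigma^*$ or, more generally, $A-\sigma^*\in\Cz$. Then \eqref{EA} converges locally uniformly on $\DD$. For every $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$,
\begin{equation}\label{mod}
E_A(\gamma\tau,\gamma\tau';p,q)=E_A(\tau,\tau';\epsilon p,q/\epsilon),\qquad\text{where }\epsilon^2=\frac{c\tau+d}{c\tau'+d}.
\end{equation}
\end{theorem}

The sign of $\epsilon$ is immaterial. At the point $x=-d/c$, $y=\alpha/c$ we have $\epsilon^2=-1$, and the image point is $x=a/c$, $y=1/(c\alpha)$. This gives the following.

\begin{corollary}\label{cortw}
Let $z,p,q\in\C$, $\Re\alpha>0$ and $\alpha\beta=1$. For integers $a,d$ and $c\ge1$ with $ad\equiv1\pmod c$,
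\begin{align*}
&C(\tfrac\beta c;p,q)+2e^{\frac{(p+q)^2}4}\sqrt{\tfrac\beta c}\sum_{n=1}^\infty\sigma^*(n)\Big\{\K_\nu(\tfrac{2\pi n\beta}c;p,q)e(\tfrac{an}c)+\K_\nu(\tfrac{2\pi n\beta}c;q,p)e(-\tfrac{an}c)\Big\}\\
&=C(\tfrac\alpha c;ip,-iq)\\
&\quad+2e^{-\frac{(p-q)^2}4}\sqrt{\tfrac\alpha c}\sum_{n=1}^\infty\sigma^*(n)\Big\{\K_\nu(\tfrac{2\pi n\alpha}c;ip,-iq)e(-\tfrac{dn}c)+\K_\nu(\tfrac{2\pi n\alpha}c;-iq,ip)e(\tfrac{dn}c)\Big\}.
\end{align*}
\end{corollary}

Formula \eqref{dkm} is the case $c=1$, $p=w$, $q=0$, $\alpha>0$.

\medskip
\textbf{Remark 1.} No domain larger than $\DD$, or than $\Re\alpha>0$, serves for all values of the parameters. Indeed, for $z=1$ and $p=q=0$ we have $E_{\sigma^*}-C=-\sum_{n\ge1}\{\log(1-e(n\tau))+\log(1-e(-n\tau'))\}$, and each of the two sums has the real axis as its natural boundary. This identifies the region left unspecified in \cite[Remark 2]{dkm}.

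\medskip
\textbf{Remark 2.} The series \eqref{eis} is one of the Eisenstein series attached to a Schwartz function on $\mathbb R^2$, whose continuation and functional equation are known in general \cite[\S19]{jacquet}. What matters here is that its Fourier coefficients give $K_{\nu,w}$. Its restriction to $x=q=0$ is essentially the double series that occurs in Kumar's proof \cite{kumar}. Our proof uses an analogue for Maass forms of the Cohen--Kuznetsov lifting \cite{zagier}.

\medskip
We turn to the equivalence. Let
\[
J:=\big(\sqrt3/2,\;2/\sqrt3\big).
\]

\begin{definition}
A sequence $A$ of complex numbers is a \emph{solution at $(\alpha,w)$}, where $\alpha>0$ and $w\in\C$, if both series in \eqref{dkm} converge and \eqref{dkm} holds with $\beta=1/\alpha$.
\end{definition}

\begin{theorem}\label{thmconv}
For any $z\in\C$ and any sequence $A$, the following are equivalent.
\begin{enumerate}
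\item[(i)] For some $\alpha>0$ outside $J$, $A$ is a solution at $(\alpha,w)$ for all $w$ near $0$.
\item[(ii)] For some $w\in\C$, $A$ is a solution at $(\alpha,w)$ for all $\alpha$ in an open interval that is not contained in $J$.
\item[(iii)] The series \eqref{EA} converges on $\DD$ and satisfies \eqref{mod} for all $\gamma,p,q$.
\item[(iv)] $A-\sigma^*\in\Cz$.
\end{enumerate}
In particular, if $z$ is real or $\Re z\ne0$, each of \textup{(i)} and \textup{(ii)} forces $A=\sigma^*$.
\end{theorem}

If $w=0$, $A$ has polynomial growth and \eqref{dkm} holds for all $\alpha>0$, this is the converse theorem of Maass \cite{maass}. Statement (i) has no counterpart at $w=0$. In (ii) with $w\ne0$, the confluent hypergeometric factors in \eqref{kzw} have zeros, which could hide poles of the Dirichlet series of $A$. Converse theorems allowing poles are studied in \cite{raghu}. Here the Dirichlet series need not converge anywhere, and we do not use it.

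The interval $J$ cannot be shortened. Let $\chi_{-3}$ be the non-principal character modulo $3$.

\begin{theorem}\label{thmsharp}
Let $z\in\C$. The sequences that are solutions at every $(\alpha,w)\in J\times\C$ form an affine space of infinite dimension. Moreover, there is an integer $\kappa$ with $0\le\kappa\le1+\dim\Cz$ such that the following hold.
\begin{enumerate}
\item[(a)] If $A(n)=o(n^{3\kappa-1/2}e^{\pi\sqrt3\,n})$, and for some $\alpha\in J$ the sequence $A$ is a solution at $(\alpha,w)$ for all $w$ near $0$, then $A-\sigma^*\in\Cz$.
\item[(b)] Some $A$ with $A(n)=O(n^{3\kappa-1/2}e^{\pi\sqrt3\,n})$ and $A-\sigma^*\notin\Cz$ is a solution at every $(\alpha,w)\in J\times\C$.
\end{enumerate}
If $\Cz=\{0\}$, then $\kappa=0$ when $s$ is a non-trivial zero of $\zeta(s)L(s,\chi_{-3})$, and $\kappa=1$ otherwise.
\end{theorem}

Since $\Cz=\{0\}$ for $\Re z\neq0$, we obtain at once the following.

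\begin{corollary}
The Riemann hypothesis holds for $\zeta(s)L(s,\chi_{-3})$ if and only if, for every $z$ with $\Re z\ne0$, the only sequence $A(n)=O(e^{\pi\sqrt3\,n})$ that satisfies \eqref{dkm} at $\alpha=\beta=1$ for all $w$ is $\sigma^*$.
\end{corollary}

\textbf{Remark 3.} The extra solutions with $\kappa=0$ come from the pseudo-cusp forms of Haas and Hejhal. Their connection with the zeros of $\zeta(s)L(s,\chi_{-3})$ is due to Hejhal \cite{hejhal}.

\medskip
Section \ref{prelim} lists the known results that we use. Section \ref{prop} writes $K_{\nu,w}$ as a differential operator of infinite order applied to $K_\nu$, and studies the zeros of its symbol. Theorems \ref{thmeis} and \ref{thmmod} are proved in Section \ref{seceis}, and Theorems \ref{thmconv} and \ref{thmsharp} in Section \ref{secconv}. Section \ref{cr} records what is left open.

\section{Preliminaries}\label{prelim}
We use Kummer's transformation ${}_1F_1(a;c;X)=e^X{}_1F_1(c-a;c;-X)$. For an integer $j\ge1$, $\Phi(-j;X)$ is a multiple of the Laguerre polynomial $L_j^{(-1/2)}(X)$. Its zeros are positive, and by a theorem of Schur \cite{schur} (see also \cite{ls}) it is irreducible over $\mathbb Q$.

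Let $\mathcal R$ be the ring of entire functions $M(\mu)=\sum m_j\mu^j$ with $|M(\mu)|\le c_1e^{c_1\sqrt{|\mu|}}$ for some $c_1$. Cauchy's estimate gives $|m_j|\le c_2^{j+1}/(2j)!$. Hence, with $\theta:=y\,d/dy$, the operator $M(\theta):=\sum m_j\theta^j$ acts on holomorphic functions on any open subset of $\C\setminus\{0\}$. It is continuous for locally uniform convergence, products in $\mathcal R$ correspond to compositions, and $M(\theta)y^\mu=M(\mu)y^\mu$. H\"ormander's theorem \cite[Theorem 1]{horm}, with the weight $|\mu|^{1/2}$, states that $M_1,M_2\in\mathcal R$ generate the unit ideal if $|M_1(\mu)|+|M_2(\mu)|\ge c_3e^{-c_4\sqrt{|\mu|}}$ on $\C$ for some $c_3,c_4>0$.

Let $\Delta=y^2(\partial_x^2+\partial_y^2)$ and $\Delta_s=\Delta-s(s-1)$. An \emph{eigenfunction} is a solution of $\Delta_sf=0$; it is real analytic. \emph{Even} means even in $x$, and \emph{invariant} means invariant under $\SL$. An even eigenfunction on a domain that vanishes on a segment of the imaginary axis has zero Cauchy data there, and so is zero.

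Write $S\tau=-1/\tau$ and $\rho=e^{2\pi i/3}$, and let $\mathcal F$ be the standard fundamental domain. The following facts are in \cite[Chapters 3, 7, 11]{iwaniec}. The classical Eisenstein series
\begin{equation}\label{class}
E(\tau,s):=E(\tau,s;0,0)=\Lambda(1+z)y^s+\Lambda(1-z)y^{1-s}+f_{\sigma^*}(\tau)
\end{equation}
is an even invariant eigenfunction, and $E(\tau,s)=E(\tau,1-s)$. The function $\mathcal E:=s(s-1)E(\cdot,s)$ is entire in $s$, its constant term never vanishes identically, and it is constant when $s=1$. The space $L^2(\mathcal F,dx\,dy/y^2)$ is decomposed by the constants, the cusp forms and the eigenfunctions $E(\tau,\frac12+it)/\Lambda(1+2it)$, $t\ge0$. Cusp forms occur only when $\Re s=\frac12$ and $s\ne\frac12$, and their coefficients have polynomial growth. Finally, since $\mathbb Z[\rho]$ is a principal ideal domain with six units,
\begin{equation}\label{erho}
\mathcal E(\rho)=3s(s-1)\big(\tfrac{\sqrt3}{2\pi}\big)^s\Gamma(s)\zeta(s)L(s,\chi_{-3}).
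\end{equation}
This vanishes exactly at the non-trivial zeros of $\zeta(s)L(s,\chi_{-3})$.

\section{Properties of the generalized modified Bessel function}\label{prop}
The first lemma is the leading term of Temme's expansion \cite[Theorem 1.12]{dkm}.

\begin{lemma}\label{asy}
As $\xi\to+\infty$, uniformly for bounded $w$,
\[
K_{\nu,w}(2\xi)=\tfrac14\sqrt{\pi/\xi}\,e^{-2\xi}\big\{\cos(2w\sqrt\xi)+e^{-w^2/4}+o(e^{2|\Im w|\sqrt\xi})\big\}.
\]
\end{lemma}
\begin{proof}
Put $r=t/\sqrt\xi$ in \eqref{kpq} and $T=\sqrt\xi\,|\sinh r|\ge|t|$. The first exponential is $e^{-2\xi-4T^2}$. The argument of the cosine is $2p\sqrt\xi+\varphi$, where $\varphi=O(T)$, and $\varphi\to-2qt$ for fixed $t$. Dominated convergence gives
\[
\sqrt\xi\,e^{2\xi}\K_\nu(2\xi;p,q)=\tfrac12\sqrt\pi\,e^{-q^2/4}\cos(2p\sqrt\xi)+o(e^{2|\Im p|\sqrt\xi}).
\]
Now use \eqref{kk}.
\end{proof}

Define
\[
M_w(\mu):=\Phi\big(\tfrac{s+\mu}2;\tfrac{w^2}4\big)\Phi\big(\tfrac{s-\mu}2;-\tfrac{w^2}4\big)=:\sum_{k\ge0}P_k(\mu)w^{2k}.
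\]
Clearly $M_{iw}(\mu)=M_w(-\mu)$.

\begin{lemma}\label{symb}
We have $M_w\in\mathcal R$, uniformly for bounded $w$, and $P_k$ is a polynomial of degree exactly $k$. For $n\ge1$ and $\Re y>0$,
\[
e^{w^2/4}\sqrt y\,K_{\nu,w}(2\pi ny)=M_w(\theta)\big[\sqrt y\,K_\nu(2\pi ny)\big].
\]
\end{lemma}
\begin{proof}
The bound follows from $|(a)_m|\le2^m(|a|^m+m^m)$. The degree of $P_k$ is at most $k$, and the coefficient of $\mu^k$ is $2^{-k}\sum_j1/((2j)!(2k-2j)!)>0$. By Kummer's transformation,
\[
M_w(\tfrac12-u)=e^{w^2/4}\Phi(\tfrac{u-\nu}2;-\tfrac{w^2}4)\Phi(\tfrac{u+\nu}2;-\tfrac{w^2}4).
\]
Apply $M_w(\theta)$ under the integral \eqref{kzw} for $\sqrt yK_{\nu,0}(2\pi ny)$, which converges locally uniformly in $\Re y>0$.
\end{proof}

\begin{lemma}\label{zeros}
Let $\Re s\ge\frac12$, $w\in\C$ and $Z:=\{\mu:M_w(\mu)=M_w(-\mu)=0\}$.
\begin{enumerate}
\item[(a)] $|M_w(\mu)|+|M_w(-\mu)|\ge1$ for large $|\mu|$. In particular $Z$ is finite.
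\item[(b)] $\pm s\notin Z$. If $\Re s=\frac12$ or $s=1$, then also $\pm(1-s)\notin Z$.
\item[(c)] If $s=1+j+j'$ with distinct integers $j,j'\ge0$, then $j-j'\notin Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $M_0=1$, we may assume $X:=w^2/4\ne0$. The function $Y(t)=e^{-Xt^2/2}\Phi(a;Xt^2)$ satisfies
\begin{equation}\label{weber}
Y''=(X^2t^2+k^2)Y,\qquad k^2=(4a-1)X,\qquad Y(0)=1,\quad Y'(0)=0.
\end{equation}

(a) By \eqref{weber}, $Y(t)=\cosh kt+X^2k^{-1}\int_0^t\sinh(k(t-u))u^2Y(u)\,du$. Gronwall's inequality gives $Y(1)=\cosh k+O(e^{|\Re k|}/|k|)$ for large $|k|$. For both factors of $M_w(\mu)$ we have $k^2=2\mu X+O(1)$. So $M_w(\mu)\to\infty$ as $\mu\to\infty$ in the half-plane $\Re(\mu X)\ge0$. One of $\pm\mu$ lies in this half-plane.

(b) If $\Phi(a;X)=0$, multiply \eqref{weber} by $\bar Y/X$ and integrate to get
\[
\frac1X\int_0^1|Y'|^2\,dt+X\int_0^1t^2|Y|^2\,dt+(4a-1)\int_0^1|Y|^2\,dt=0.
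\]
Taking real parts shows that this is impossible when $\Re X\ge0$ and $\Re a>\frac14$. Hence $\Phi(a;X)$ and $\Phi(a;-X)$ do not both vanish if $\Re a>\frac14$, and trivially they do not if $a=0$. Now $M_w(\pm s)=\Phi(s;\pm X)$, and Kummer's transformation gives $M_w(\pm(1-s))=\Phi(1-s;\pm X)$.

(c) By Kummer's transformation,
\[
M_w(j-j')=\Phi(-j;-X)\Phi(-j';X),\qquad M_w(j'-j)=\Phi(-j';-X)\Phi(-j;X).
\]
If both vanish, then $X$ is real and $|X|$ is a common zero of $\Phi(-j;\cdot)$ and $\Phi(-j';\cdot)$. This contradicts Schur's theorem, since $j\ne j'$.
\end{proof}

\section{The generalized Eisenstein series and its modular transformation}\label{seceis}
For $f$ holomorphic on $\DD$, put
\[
R_kf:=\partial_t^kf\Big(\frac{\tau-t\tau'}{1-t},\tau'\Big)\Big|_{t=0},\qquad R_k'f:=\partial_t^kf\Big(\tau,\frac{\tau'-t\tau}{1-t}\Big)\Big|_{t=0}.
\]
These are the iterated Maass raising and lowering operators, up to sign. Define
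\[
\LL_{p,q}f:=\sum_{k\ge0}c_kp^{2k}R_kf+\sum_{k\ge1}c_kq^{2k}R_k'f,\qquad c_k:=\frac{{}_1F_1(s+k;2k+1;pq)}{(2k)!}.
\]
We have $|c_k|\le e^{(1+|s|)|pq|}/(2k)!$. On a compact set, Cauchy's estimate bounds $R_kf$ and $R_k'f$ by $k!\,\delta^{-k}$ times the supremum of $|f|$ on a larger compact set, for some $\delta>0$. So $\LL_{p,q}$ is continuous for locally uniform convergence, and it is entire in $s,p,q$.

\begin{lemma}\label{lift}
\textup{(a)} For $\gamma\in SL_2(\mathbb R)$ and $\epsilon$ as in \eqref{mod},
\[
(\LL_{p,q}f)(\gamma\tau,\gamma\tau')=\big(\LL_{\epsilon p,q/\epsilon}(f\circ\gamma)\big)(\tau,\tau').
\]
\textup{(b)} $\LL_{p,q}y^s=y^s\Phi(s;\frac{(p+q)^2}4)$ and $\LL_{p,q}y^{1-s}=e^{pq}y^{1-s}\Phi(1-s;\frac{(p-q)^2}4)$.

\noindent\textup{(c)} For $n\ge1$,
\begin{align*}
\LL_{p,q}[\sqrt yK_\nu(2\pi ny)e(nx)]&=e^{(p+q)^2/4}\sqrt y\,\K_\nu(2\pi ny;p,q)e(nx),\\
\LL_{p,q}[\sqrt yK_\nu(2\pi ny)e(-nx)]&=e^{(p+q)^2/4}\sqrt y\,\K_\nu(2\pi ny;q,p)e(-nx).
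\end{align*}
\end{lemma}
\begin{proof}
(a) The point $\xi=(\tau-t\tau')/(1-t)$ is determined by $(\xi-\tau)/(\xi-\tau')=t$, and $(\gamma\xi-\gamma\tau)/(\gamma\xi-\gamma\tau')=t\epsilon^{-2}$. Hence $R_k(f\circ\gamma)=\epsilon^{-2k}(R_kf)\circ\gamma$. Likewise $R_k'(f\circ\gamma)=\epsilon^{2k}(R_k'f)\circ\gamma$, while $c_k$ depends only on $s$ and $pq$.

(b) Both substitutions replace $y$ by $y/(1-t)$, so $R_ky^s=R_k'y^s=(s)_ky^s$. On the other hand,
\[
\Phi\big(s;\tfrac{(p+q)^2}4\big)=\sum_{m\ge0}\sum_{|k|\le m}\frac{(s)_mp^{m+k}q^{m-k}}{(m+k)!(m-k)!}.
\]
The terms with a given $k\ge0$ add up to $c_k(s)_kp^{2k}$, and those with $-k$ add up to $c_k(s)_kq^{2k}$. This is the first formula. By Kummer's transformation, $\LL_{p,q}$ is $e^{pq}$ times the operator formed with $(1-s,p,-q)$ in place of $(s,p,q)$. This gives the second.

(c) By analytic continuation it suffices to treat $\Re s>1$ and $\tau'=\bar\tau$. If $\gamma\in SL_2(\mathbb R)$ has bottom row $(c,d)$ and $\omega=c\tau+d$, then (a) and (b) give
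\begin{equation}\label{term}
\begin{split}
\frac{\Gamma(s)}{\pi^s}\LL_{p,q}(y^s\circ\gamma)&=\frac{\Gamma(s)}{\pi^s}\frac{y^s}{|\omega|^{2s}}\Phi\Big(s;\frac{(p\bar\omega+q\omega)^2}{4|\omega|^2}\Big)\\
&=2\int_0^\infty e^{-\pi t^2|\omega|^2/y}\cosh\big(t\sqrt{\pi/y}\,(p\bar\omega+q\omega)\big)t^{2s-1}\,dt.
\end{split}
\end{equation}
The second equality follows by expanding the hyperbolic cosine.

Take $c=1$, multiply by $e(-md)$ with $m=\pm n$, and integrate over $d\in\mathbb R$. The function $y^s\circ\gamma$ is $O((1+|d|)^{-2\Re s})$ locally uniformly on $\DD$, so the integral commutes with $\LL_{p,q}$. On the right, $p\bar\omega+q\omega=(p+q)(x+d)-i(p-q)y$. The double integral converges absolutely, and the integral over $d$ is Gaussian. The right side becomes
\[
2e^{(p+q)^2/4}\sqrt y\,e(mx)\int_0^\infty e^{-\pi y(t^2+n^2/t^2)}\cos\Big(\sqrt{\pi y}\,\big((p-q)t+(p+q)\tfrac mt\big)\Big)t^{2\nu-1}\,dt.
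\]
With $t=\sqrt ne^r$, the last integral equals $n^\nu\K_\nu(2\pi ny;p,q)$ if $m=n$, and $n^\nu\K_\nu(2\pi ny;q,p)$ if $m=-n$. The case $p=q=0$ shows that the function to which $\LL_{p,q}$ has been applied is $2n^\nu\sqrt yK_\nu(2\pi ny)e(mx)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmeis} and \ref{thmmod}]
On compact subsets of $\DD$ we have $\sqrt yK_\nu(2\pi ny)e(\pm nx)\ll e^{-2\pi n(\Re y-|\Im x|)}$. So $f_B$ extends holomorphically to $\DD$ whenever $B$ has polynomial growth.

Let $z\ne0,\pm1$ and $A-\sigma^*\in\Cz$. The function $f=E(\cdot,s)+f_{A-\sigma^*}$ is invariant on $\HH$, hence on $\DD$ by the identity theorem. By \eqref{class} and Lemma \ref{lift}(b),(c), $\LL_{p,q}f=E_A$, and the series converges locally uniformly. Lemma \ref{lift}(a) now gives \eqref{mod}. If $z=0$ or $\pm1$, then $A=\sigma^*$, and we take the constant terms of the Laurent expansions in $z$ on both sides of \eqref{mod}. This proves Theorem \ref{thmmod}.

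For $\Re s>1$, the series defining $E(\tau,s)$ is a constant multiple of a sum of functions $y^s\circ\gamma$ with $\gamma\in SL_2(\mathbb R)$, one for each bottom row $(m,n)$. It converges locally uniformly on $\DD$. Applying $\LL_{p,q}$ termwise and using \eqref{term}, we get $E(\tau,s;p,q)=E_{\sigma^*}(\tau,\bar\tau;p,q)$. The series in \eqref{EA} is entire in $s$, and $C$ has simple poles at $s=0,1$ only. The functional equation holds term by term, because $\sigma^*$ is even in $z$ and $\K_{-\nu}(\xi;p,q)=\K_\nu(\xi;p,-q)=\K_\nu(\xi;-p,q)$.
\end{proof}

\section{The converse theorems}\label{secconv}
Formula \eqref{dkm} is even in $z$, so in proving (iv) of Theorem \ref{thmconv} and in proving Theorem \ref{thmsharp} we may assume $\Re s\ge\frac12$. Put
\[
B=A-\sigma^*,\qquad F(y)=f_B(iy),\qquad G(y)=F(y)-F(1/y),\qquad h_0=\sqrt3/2.
\]
By Corollary \ref{cortw}, $A$ is a solution at $(\alpha,w)$ if and only if $\SB_B(\alpha,iw)=\SB_B(\beta,w)$, with both series convergent. This condition is unchanged by $(\alpha,w)\mapsto(\beta,iw)$.

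If $\limsup|B(n)|^{1/n}\le e^{2\pi h}$ with $0<h<1$, then $F$ is holomorphic in $\Re y>h$. Lemma \ref{symb} then gives
\begin{equation}\label{key}
\SB_B(\alpha,iw)-\SB_B(\beta,w)=\big(M_w(-\theta)G\big)(\alpha)\qquad(h<\alpha<1/h).
\end{equation}

\subsection{Eigenfunctions with a singularity at $\rho$}
Let $\mathcal O$ be the orbit of $\rho$. Let $(r,\vartheta)$ be geodesic polar coordinates about $\rho$, with $\vartheta=0$ pointing upwards. The function $Q(r)\cos m\vartheta$ is an eigenfunction if and only if $Q$ solves
\begin{equation}\label{radial}
Q''+Q'\coth r-m^2Q/\sinh^2r=s(s-1)Q.
\end{equation}
This has a regular singular point at $r=0$ with exponents $\pm m$. Besides the regular solution there is a solution $Q_m\sim r^{-m}$ if $m\ge1$, and $Q_0\sim\log r$.

Let $\chi(r)$ be a smooth cut-off with small support, equal to $1$ near $0$. For $j\ge0$, let $u_j$ be the even invariant function on $\HH\setminus\mathcal O$ that equals $\chi(r)Q_{3j}(r)\cos3j\vartheta$ around $\rho$ and vanishes away from $\mathcal O$. Then $g_j:=\Delta_su_j$ vanishes near $\mathcal O$, so it is smooth on $\HH$, and it has compact support in $\mathcal F$.

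Let $\mathcal A$ be the span of $\mathcal E$ and the even cusp forms with parameter $s$. It has dimension $1+\dim\Cz$. Define linear forms on $\mathcal A$ by
\[
\ell_j(\phi):=\int_{\mathcal F}g_j\phi\,\frac{dx\,dy}{y^2}.
\]
Green's formula gives $\ell_0(\phi)=-\frac{2\pi}3\phi(\rho)$.

\begin{lemma}\label{ext}
Let $f$ be an even eigenfunction of period $1$ on $U=\{y>h_0\}$ with $f(iy)=f(i/y)$ for $y$ in an interval. Then $f$ extends to an invariant eigenfunction on $\HH\setminus\mathcal O$. Moreover, as $y\to h_0$, uniformly in $x$:
\begin{enumerate}
\item[(a)] if $f=o(\log(y-h_0))$, then $f$ extends smoothly to $\HH$;
\item[(b)] if $f=o((y-h_0)^{-3k})$ with $k\ge1$, then $f-\sum_{j<k}b_ju_j$ extends smoothly to $\HH$ for some constants $b_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The even eigenfunction $f-f\circ S$ vanishes on a segment of the imaginary axis, hence on the convex set $U\cap SU$. If $\tau$ and $\gamma\tau$ both lie in $U$, the lower left entry of $\gamma$ satisfies $c^2<4/3$. So $\gamma$ is a translation, or $S$ composed on both sides with translations, and $f(\gamma\tau)=f(\tau)$. The translates of $U$ cover $\HH\setminus\mathcal O$, and the first claim follows.

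For small $r$ and $|\vartheta|\le\pi/3$ we have $y-h_0\asymp r$. Since $f$ is invariant under $\vartheta\mapsto\vartheta+2\pi/3$, it is $o(\log r)$ in case (a), and $o(r^{-3k})$ in case (b), for all $\vartheta$. Put $k=0$ in case (a). The Fourier series of $f$ in $\vartheta$ contains only the terms $\cos3j\vartheta$, and each coefficient solves \eqref{radial}. By the bound, $Q_{3j}$ does not occur for $j\ge k$.

After subtracting a suitable $\sum_{j<k}b_ju_j$, all the coefficients are regular solutions near $r=0$. On a small disc the Dirichlet problem for $\Delta_s$ is uniquely solvable. The smooth solution with the same boundary values has the same Fourier coefficients, so it is the required extension.
\end{proof}

\begin{lemma}\label{solve}
Let $g$ be smooth, even and invariant, with compact support in $\mathcal F$. The equation $\Delta_sv=g$ has a smooth even invariant solution that is of the form $f_B$ for large $y$ if and only if $\int_{\mathcal F}g\phi\,dx\,dy/y^2=0$ for all $\phi\in\mathcal A$.
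\end{lemma}
\begin{proof}
Necessity follows from Green's formula, since $f_B$ and its derivatives decay exponentially.

For sufficiency, we divide each spectral coefficient of $g$ by the corresponding eigenvalue of $\Delta_s$. In the discrete spectrum, the coefficient is zero wherever the eigenvalue is zero. This follows from the hypothesis and the evenness of $g$; recall that $\mathcal E$ is constant if $s=1$.

In the continuous spectrum the eigenvalue can vanish only if $s=\frac12+it_0$ with $t_0$ real, and it is then $t_0^2-t^2$. The coefficient is the locally bounded function $1/\Lambda(1-2it)$ times $\int_{\mathcal F}gE(\cdot,\frac12-it)\,dx\,dy/y^2$. This integral is even and analytic in $t$ and vanishes at $t_0$. So it is divisible by $t_0^2-t^2$, also when $t_0=0$.

We thus obtain a solution $v\in L^2(\mathcal F)$. It is smooth by elliptic regularity, and we replace it by its even part. For large $y$, square-integrability forces $v=by^{1-s}+f_B$, with $b=0$ if $\Re s=\frac12$. If $s=1$, subtract the constant $b$. If $\Re s>\frac12$ and $s\ne1$, Green's formula gives
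\[
0=\int_{\mathcal F}g\mathcal E\,\frac{dx\,dy}{y^2}=b(1-2s)s(s-1)\Lambda(2s),
\]
so $b=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmconv}}
Theorem \ref{thmmod} shows that (iv) implies (iii). Taking $\gamma=S$, $x=0$ and $q=0$ shows that (iii) implies (i) and (ii).

\begin{proof}[Proof that \textup{(i)} implies \textup{(iv)}]
We may assume $\alpha\le h_0$. The terms of $\SB_B(\alpha,iw)$ are bounded for some small $w>0$. Lemma \ref{asy} therefore gives
\begin{equation}\label{gev}
B(n)\ll e^{2\pi n\alpha-2\delta\sqrt n}
\end{equation}
for some $\delta\in(0,\alpha)$. The point $\alpha$ may lie on the boundary of the half-plane of convergence of $F$, so we argue by quasi-analyticity.

Let $D$ be a closed disc with diameter $[\alpha,\alpha+\eta]$, so small that $\Re(1/y)>\alpha$ on $D$. Let $W_n(y)=\sqrt yK_\nu(2\pi ny)$. Cauchy's estimate on circles of radius $\delta/(2\pi\sqrt n)$ and \eqref{gev} give, for $y\in D$ and $k\ge0$,
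\[
|B(n)W_n^{(k)}(y)|\ll k!\,(2\pi/\delta)^kn^{k/2}e^{-\delta\sqrt n}\le(k!)^2(4\pi/\delta^2)^ke^{-\delta\sqrt n/2}.
\]
So $F$ may be differentiated termwise on $D$. Since $F(1/y)$ is holomorphic near $D$, we have $|G^{(k)}|\le L^{k+1}(k!)^2$ on $D$ for some constant $L$.

By \eqref{gev} and Lemma \ref{asy}, the series $\SB_B(\alpha,iw)$ and $\SB_B(\beta,w)$ converge uniformly for small $|w|$. Compare their coefficients of $w^{2k}$, using Lemma \ref{symb}. This gives $(P_k(-\theta)G)(\alpha)=0$ for all $k$. As $\deg P_k=k$, every derivative of $G$ vanishes at $\alpha$.

Taylor's formula now gives $|G(y)|\le L^{k+1}k!\,|y-\alpha|^k$ on $D$. Take $k=\lfloor1/(eL|y-\alpha|)\rfloor$. We find that $G(\alpha+1/t)=O(e^{-|t|/(eL)})$ in the half-plane $\Re t\ge1/\eta$. A holomorphic function with such decay in a half-plane is zero \cite[\S5.8]{titch}. Hence $G=0$.

By \eqref{gev}, $f_B$ is bounded on $U$. By Lemma \ref{ext}(a) it extends to an invariant eigenfunction on $\HH$, which is a cusp form or zero. So $B\in\Cz$.
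\end{proof}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iv)}]
We may assume that the interval $I$ in (ii) lies in $(0,h_0)$.

\emph{Step 1: growth.} By Baire's theorem, the terms $B(n)K_{\nu,iw}(2\pi n\alpha)$ are bounded uniformly in $n$ and in $\alpha\in[h',h]$, for some interval $[h',h]\subset I$ with $h'<h$. For each large $n$, Lemma \ref{asy} provides $\alpha\in[h',h]$ with $|K_{\nu,iw}(2\pi n\alpha)|\gg n^{-1/2}e^{-2\pi nh}$. Indeed, any $\alpha$ will do if $\Re w\ne0$, and otherwise we choose $\alpha$ so that the cosine equals $1$. Hence $B(n)\ll\sqrt ne^{2\pi nh}$, and $h<h_0$.

\emph{Step 2: a differential equation of finite order.} Since $I$ is open, it contains an interval to the right of $h$. By \eqref{key} and analytic continuation, $M_w(-\theta)G=0$ on $(h,1/h)$. As $G(1/y)=-G(y)$, also $M_w(\theta)G=0$.

Let $P$ be the monic polynomial whose zeros, with multiplicity, are the common zeros of $M_w(\mu)$ and $M_w(-\mu)$. By Lemma \ref{zeros}(a), H\"ormander's theorem applies to $M_w(\pm\mu)/P(\mu)$. So $P$ lies in the ideal of $\mathcal R$ generated by $M_w(\pm\mu)$, and $P(\theta)G=0$.

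\emph{Step 3: the period function.} Let $U_h=\{y>h\}$, and put $\psi=f_B-f_B\circ S$ on $U_h\cap SU_h$. The vector fields
\[
N=\partial_x,\qquad H=x\partial_x+y\partial_y,\qquad V=(y^2-x^2)\partial_x-2xy\,\partial_y
\]
generate the flows $\tau+t$, $e^t\tau$ and $\tau/(1+t\tau)$. They commute with $\Delta$, and $\Delta=H^2+H+NV$. The even eigenfunction $P(H)\psi$ vanishes on a segment of the imaginary axis, so it is zero.

In the coordinates $\tau=e^{t+i\omega}$ we have $H=\partial_t$ and $\Delta=\sin^2\omega\,(\partial_t^2+\partial_\omega^2)$. Hence, near $i$,
\[
\psi=\sum_{\mu\in Z}\psi_\mu,\qquad\psi_\mu=e^{\mu t}\sum_jt^j\Psi_{\mu,j}(\omega),
\]
where $Z$ is as in Lemma \ref{zeros} and the sums are finite. The vector $\Psi=(\Psi_{\mu,j})_j$ solves $\Psi''+T_\mu\Psi=s(s-1)\Psi/\sin^2\omega$ for a constant matrix $T_\mu$. So each $\psi_\mu$ extends to an even eigenfunction on $\HH$ that is killed by a power of $H-\mu$, and $\psi_\mu\circ S=-\psi_{-\mu}$. We set $\psi_\mu=0$ for $\mu\notin Z$.

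The system has a regular singular point at $\omega=0$, and $\arg(1+\tau)/y$ is real analytic and positive near $\tau=0$. So near $\tau=0$,
\begin{equation}\label{frob}
\psi(1+\tau)=\text{a finite sum of terms }\ y^\sigma(\log y)^j\times(\text{a convergent power series in }x,y).
\end{equation}
Since $h<h_0$, the points $\tau$, $\tau+1$ and $\tau/(\tau+1)$ all lie in $U_h\cap SU_h$ when $\tau$ is near $\rho$. There the periodicity of $f_B$ gives
\begin{equation}\label{three}
\psi(\tau)=\psi(\tau+1)+\psi\Big(\frac\tau{\tau+1}\Big),
\end{equation}
which has the shape of the three-term equation of Lewis and Zagier \cite{lz}. By analyticity \eqref{three} holds on $\HH$.

\emph{Step 4: the possible exponents.} Let $\mathcal W$ be the space of eigenfunctions on $\HH$ that are polynomials in $x$. It is stable under $N$, $H$ and $V$. Replace $\tau$ by $\lambda\tau$ in \eqref{three}, and expand in the functions $\lambda^\mu(\log\lambda)^j$ as $\lambda\to0^+$. For the last term we have
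\[
\psi\Big(\frac{\lambda\tau}{1+\lambda\tau}\Big)=\sum_{\mu}\sum_{j,k\ge0}\frac{\lambda^{\mu+k}(\log\lambda)^j}{j!\,k!}\,V^k(H-\mu)^j\psi_\mu(\tau).
\]
By \eqref{frob}, every coefficient in the expansion of $\psi(1+\lambda\tau)$ is a polynomial in $x$. Comparing the coefficients of $\lambda^\mu(\log\lambda)^0$ gives $\sum_{k\ge1}V^k\psi_{\mu-k}/k!\in\mathcal W$ for every $\mu\in\C$. Induction over $Z$, in order of increasing real part, shows that $V\psi_\mu\in\mathcal W$ for every $\mu$. Therefore
\[
(H+s)(H+1-s)\psi_\mu=-NV\psi_\mu\in\mathcal W.
\]
Now $-s\notin Z$ by Lemma \ref{zeros}(b). If $\mu\in Z$ and $\mu\ne s-1$, a polynomial in $H$ inverts this operator on $\psi_\mu$. So $\psi_\mu\in\mathcal W$ for $\mu\ne s-1$.

Suppose that a non-zero even element of $\mathcal W$, with leading term $b(y)x^{2j}$, is killed by a power of $H-\mu$. Then $y^2b''=s(s-1)b$, and a power of $\theta+2j-\mu$ kills $b$. Thus
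\begin{equation}\label{expo}
\mu-2j\in\{s,1-s\}.
\end{equation}

\emph{Step 5: elimination of the exponents.} Suppose that $\psi_\mu\ne0$ with $\mu\ne\pm(s-1)$. Then $\psi_{-\mu}\ne0$ too, and \eqref{expo} gives $\mu=\sigma+2j$ and $-\mu=\sigma'+2j'$, with $\sigma,\sigma'\in\{s,1-s\}$ and integers $j,j'\ge0$. As $\sigma+\sigma'=-2(j+j')\le0$ and $\Re s\ge\frac12$, we must have $\sigma=\sigma'=1-s$. So $s=1+j+j'$ and $\mu=j-j'$.

Lemma \ref{zeros}(c) forces $j=j'$ and $\mu=0$. The leading term of $\psi_0$ is then a multiple of $y^{-2j}x^{2j}$. So $H\psi_0$ has degree less than $2j$ in $x$, and \eqref{expo} shows that $H\psi_0=0$. Thus $\psi_0$ is constant on the imaginary axis. Since $\psi_0\circ S=-\psi_0$, it vanishes there, and so $\psi_0=0$. This is a contradiction.

Hence only the exponents $\pm(1-s)$ can occur. If $\Re s=\frac12$ or $s=1$, Lemma \ref{zeros}(b) gives $\psi=0$, and Lemma \ref{ext}(a) gives $B\in\Cz$.

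In the remaining case $\Re s>\frac12$ and $s\ne1$. Then $\psi_{1-s}\in\mathcal W$, and \eqref{expo} shows that $\psi_{1-s}=-by^{1-s}$ for a constant $b$. It follows that $f_B+by^{1-s}$ is invariant under $S$ on $U_h\cap SU_h$. By Lemma \ref{ext}(a) it extends to an invariant eigenfunction on $\HH$, and this is square-integrable on $\mathcal F$. There is no such non-zero eigenfunction for this $s$. So $B=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmsharp}}
Let $\kappa$ be the least integer such that $\ell_0,\dots,\ell_\kappa$ are linearly dependent. Then $0\le\kappa\le\dim\mathcal A=1+\dim\Cz$. If $\Cz=\{0\}$, then $\kappa=0$ exactly when $\mathcal E(\rho)=0$. So the last assertion of the theorem follows from \eqref{erho}.

\begin{proof}[Proof of \textup{(a)}]
Here \eqref{key} holds with $h=h_0$. The coefficients of $w^{2k}$ give $(P_k(-\theta)G)(\alpha)=0$ for all $k$. Since $G$ is holomorphic at $\alpha$, we get $G=0$. For $h_0<y\le1$,
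\[
|f_B(\tau)|\ll\sum_{n\ge1}|B(n)|n^{-1/2}e^{-2\pi ny}=\sum_{n\ge1}o(n^{3\kappa-1})e^{-2\pi n(y-h_0)}.
\]
As $y\to h_0$, this is $o(\log(y-h_0))$ if $\kappa=0$, and $o((y-h_0)^{-3\kappa})$ if $\kappa\ge1$. By Lemma \ref{ext}, $v=\sum_{j<\kappa}b_ju_j-f_B$ is smooth on $\HH$ for some $b_j$. It satisfies $\Delta_sv=\sum b_jg_j$, so Lemma \ref{solve} gives $\sum_{j<\kappa}b_j\ell_j=0$. By the minimality of $\kappa$, all $b_j$ vanish. Hence $B\in\Cz$.
\end{proof}

\begin{proof}[Proof of \textup{(b)} and of the first assertion]
Take any relation $\sum_{j\le k}b_j\ell_j=0$ with $b_k\ne0$. Let $v$ be given by Lemma \ref{solve} for $g=\sum b_jg_j$. Then $f=\sum b_ju_j-v$ is an even invariant eigenfunction on $\HH\setminus\mathcal O$, and it is unbounded near $\rho$. It has the form $f_B$ for large $y$. Its Fourier coefficients solve ordinary differential equations on $(h_0,\infty)$, so $f=f_B$ on all of $U$.

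Near $\rho$ we have $\partial_x^2f=O(|\tau-\rho|^{-3k-2})$. The $n$th Fourier coefficient of $\partial_x^2f$ at height $y=h_0+1/n$ gives
\[
n^2|B(n)|\,n^{-1/2}e^{-\pi\sqrt3\,n}\ll\int_{-1}^0|\partial_x^2f(x+iy)|\,dx\ll n^{3k+1}.
\]
So $B(n)=O(n^{3k-1/2}e^{\pi\sqrt3\,n})$. Since $G=0$ on $J$, \eqref{key} shows that $A=\sigma^*+B$ is a solution at every $(\alpha,w)\in J\times\C$. Also $B\notin\Cz$, because $f$ is singular at $\rho$.

The choice $k=\kappa$ proves (b). As $\mathcal A$ is finite-dimensional, the relations among the $\ell_j$ form a space of infinite dimension. Independent relations give independent singularities at $\rho$, hence independent sequences $B$.
\end{proof}

\section{Concluding remarks and further possible work}\label{cr}
For $z=1$ the exceptional solution in Theorem \ref{thmsharp}(b) is explicit. Write $1/j(\tau)=\sum_{n\ge1}c(n)e(n\tau)$, where $j$ is the modular invariant, and take $B(n)=\sqrt n\,c(n)$. Then $f_B=2\Re(1/j)$. The triple zero of $j$ at $\rho$ accounts for the growth $n^{5/2}e^{\pi\sqrt3\,n}$.

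Lemma \ref{lift} holds for all $\gamma\in SL_2(\mathbb R)$. So every transformation law of a weight zero Maass form, on any Fuchsian group with a cusp, acquires the two parameters $p$ and $q$ in the same way.

Two questions remain. Theorems \ref{thmconv} and \ref{thmsharp} cover all positive $\alpha$, which is the range of \cite{dkm}, but we have not treated the converse at a single non-real $\alpha$. On the circle $|\alpha|=1$ the discs of convergence of $F(y)$ and $F(1/y)$ meet in a corner at $\alpha$, and the quasi-analyticity argument does not apply. Also, Remark 1 exhibits the natural boundary only for one choice of $(z,p,q)$, and we have not proved that it is present for every choice.

\end{document}
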